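\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}{\omega}

\newtheorem{theo}{Theorem}

\title{Two Moments Suffice for the Local Energy Statistics\\ of Directed Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.}
Kurkova proved that the energies of a directed polymer near a given level are
asymptotically Poisson, in agreement with a conjecture of Bauke and Mertens. We
give a short proof that involves only pairs of paths. It rests on conditioning on
the whole environment except its last layer. The same argument covers fixed levels
in a general environment and growing levels in a Gaussian one, in both cases under
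weaker hypotheses.

\section{Introduction and results}

According to the local REM conjecture of Bauke and Mertens \cite{BaMe}, the
energies of a disordered system that lie closest to a prescribed level should look
like those of the Random Energy Model. That is, after rescaling they should form a
Poisson process, in spite of their correlations. For number partitioning this was
established by Borgs, Chayes and Pittel \cite{BCP} and by Borgs, Chayes, Mertens
and Nair \cite{BCMN}. Bovier and Kurkova \cite{BK} treated a large class of spin
glasses, and Kurkova \cite{Ku} treated directed polymers in a random environment.

The proof in \cite{Ku}, which is the only earlier one for polymers that we know of,
follows the scheme of \cite{BK} and computes factorial moments of every order $l$.
It has to sort the $l$-tuples of paths by the rank of their covariance matrix and
count the degenerate ones. Non-Gaussian environments then call for Fourier
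estimates and a local limit theorem in dimension $l$, and growing levels call for a
decomposition according to the size of the overlaps. The proof below needs none of
these steps.

Let us define the model. Fix $d\ge1$, and let $S_N$ be the set of the $M=(2d)^N$
nearest-neighbour paths $\w=(\w_0,\dots,\w_N)$ in $\Z^d$ with $\w_0=0$. The
environment $\{\eta(n,x): n\ge1,\ x\in\Z^d\}$ consists of i.i.d.\ random variables
with mean $0$, variance $1$ and characteristic function $\phi$. The energy of a
path and the overlap of two paths are
\[
 \eta(\w)=N^{-1/2}\sum_{n=1}^N\eta(n,\w_n),\qquad
 L=L(\w,\w')=\#\{1\le n\le N:\ \w_n=\w'_n\},
\]
so that ${\rm cov}(\eta(\w),\eta(\w'))=L/N$. Given levels $E_N\in\R$, put
\[
 \delta_N=\sqrt{\pi/2}\;e^{E_N^2/2}\,(2d)^{-N},\qquad
 \xi_N(B)=\#\{\w\in S_N:\ \delta_N^{-1}|\eta(\w)-E_N|\in B\},\quad B\subset\R_+ .
\]
The first theorem concerns a fixed level.

\begin{theo}\label{th1}
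Let $\phi\in L^2(\R)$ and $E_N=c\in\R$. Then:
\begin{itemize}
\item[\rm(i)] The point process $\xi_N$ converges weakly, as $N\to\infty$, to the
Poisson process of unit intensity on $\R_+$.
\item[\rm(ii)] For all $\epsilon,b>0$, almost surely there are only finitely many
$N$ for which two distinct paths $\w,\w'\in S_N$ satisfy
\[
 {\rm cov}(\eta(\w),\eta(\w'))>\epsilon,\qquad
 |\eta(\w)-E_N|\le b\delta_N,\qquad |\eta(\w')-E_N|\le b\delta_N .
\]
\end{itemize}
\end{theo}

By Plancherel's theorem, $\phi\in L^2$ means that $\eta(n,x)$ has a square
integrable density. Theorem~1 of \cite{Ku} has the same conclusions and assumes
$|\phi(t)|=O(|t|^{-1})$ and a finite third moment, so it is a special case. (That
the paths in (ii) are distinct is implicit there.) The second theorem lets the
level grow.

\begin{theo}\label{th2}
Let the $\eta(n,x)$ be standard Gaussian, and let
\[
 E_N=o(N^{1/4})\ \text{ if } d=1,\qquad
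 E_N=o\big(\sqrt{N/\log N}\big)\ \text{ if } d=2,\qquad
 E_N=o(\sqrt N)\ \text{ if } d\ge3 .
\]
Then {\rm(i)} and {\rm(ii)} hold.
\end{theo}

This contains Theorems 2 and 3 of \cite{Ku}, where $E_N=cN^\alpha$ with
$0\le\alpha<1/4$ for $d=1$ and $0\le\alpha<1/2$ for $d\ge2$.

The general tools of the proof are known. Deducing a Poisson limit from two moments
and some independence is the principle of the Chen--Stein method \cite{AGG}, and of
Minami's work on the Anderson model \cite{Mi}. The closest argument to ours is that
of Kistler, Schertzer and Schmidt \cite{KSS} for first passage percolation on the
hypercube. They combine Kallenberg's criterion with a Poisson approximation
conditional on the weights near the two ends of the paths. Our inequality
(\ref{void}) is an elementary case of their conditional Chen--Stein bound. Concetti
and Franchini \cite{CF} also use a conditional Poisson approximation, for a linear
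Hamiltonian, with the independence supplied by a random thinning of the
configurations. What we add is the observation that, for the polymer, the last
layer of the environment supplies all the independence that is needed.

\section{Proofs of the theorems}

We write $|B|$ for Lebesgue measure and $g$ for the standard Gaussian density.
Convergence of point processes will be obtained from Kallenberg's criterion, see
\cite[Proposition 3.22]{Re}.

\begin{theo}\label{kal}
Let $\xi_N$ be point processes on $\R_+$. Suppose that
\[
 \E\,\xi_N(B)\to|B|\qquad\text{and}\qquad \P(\xi_N(B)=0)\to e^{-|B|}
\]
for every finite union $B\subset\R_+$ of bounded intervals. Then $\xi_N$ converges
weakly to the Poisson process of unit intensity.
\end{theo}

We use two more textbook facts. First, the probability $u_n$ that the simple random
walk on $\Z^d$ is at the origin at time $2n$ is $O(n^{-d/2})$, see \cite{Sp}.
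Second, let $\phi\in L^2$ and let $p_n$ be the density of a sum of $n$ variables of
the environment. Then the local limit theorem on the line holds:
\begin{equation}\label{llt}
 \sup_{z\in\R}\big|\sqrt n\,p_n(\sqrt n\,z)-g(z)\big|\to0 .
\end{equation}
Its proof is recalled in the Appendix.

\bigskip

\noindent{\bf Outline of the proof.}
Freeze the environment up to time $N-1$ and group the paths by their endpoint $x$.
Each group now depends on the single variable $\eta(N,x)$, so the groups are
independent. A sum of independent counts is nearly Poisson if each count is rarely
positive and hardly ever exceeds one. Here this comes down to the fact that two
random paths seldom end at the same point. It remains to see that the conditional
mean of the sum is nearly deterministic, which is a variance computation. Both
points are settled in Step 3, using the estimates on two paths from Steps 1 and 2.

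\bigskip

\noindent{\bf Proof of Theorems \ref{th1} and \ref{th2}.}
Let $\langle\cdot\rangle$ denote the uniform average over $(\w,\w')\in S_N^2$, and
put
\[
 \theta=\theta_N=E_N^2/N+N^{-2/3}.
\]

\noindent{\it Step 1. The overlap of two paths.} We show that
\begin{equation}\label{overlap}
 1\le\langle e^{\theta L}\rangle\le\langle e^{2\theta L}\rangle\to1 .
\end{equation}
This is the usual expansion for the second moment of the partition function, a
discrete form of Khas'minskii's lemma \cite{Kh}. The sum $m_N=u_1+\dots+u_N$ is
$O(\sqrt N)$ for $d=1$, $O(\log N)$ for $d=2$ and $O(1)$ for $d\ge3$. Under the
hypotheses of either theorem we thus have $\theta\to0$ and $\theta m_N\to0$. Hence
$a=e^{2\theta}-1$ satisfies $am_N\to0$. Under $\langle\cdot\rangle$, the difference
$\w_n-\w'_n$ is a random walk that is at $0$ at time $n$ with probability $u_n$.
Expanding $e^{2\theta L}=\prod_{n=1}^N(1+a\one_{\{\w_n=\w'_n\}})$ gives
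\[
 \langle e^{2\theta L}\rangle
 =1+\sum_{j\ge1}a^j\sum_{1\le n_1<\dots<n_j\le N}
   u_{n_1}u_{n_2-n_1}\cdots u_{n_j-n_{j-1}}
 \le\sum_{j\ge0}(am_N)^j\to1 .
\]

\medskip

\noindent{\it Step 2. The energies of two paths.}
Fix a finite union $B\subset\R_+$ of bounded intervals. The corresponding window of
energies is
\[
 J=\{y\in\R:\ \delta_N^{-1}|y-E_N|\in B\},\qquad
 |J|=2\delta_N|B|=\frac{|B|}{M\,g(E_N)} .
\]
Since $E_N^2=o(N)$, the scale $\delta_N$ is exponentially small. So $y=E_N+o(1)$
and $y^2=E_N^2+o(1)$, uniformly for $y$ in the convex hull of $J$. It follows,
directly in the Gaussian case and by (\ref{llt}) in the case of Theorem \ref{th1},
that the density of $\eta(\w)$ equals $(1+o(1))g(E_N)$ on $J$. Therefore
\begin{equation}\label{first}
 \E\,\xi_N(B)=M\,\P(\eta(\w)\in J)\to|B| .
\end{equation}

For $0\le k<N$, let $U,V,V'$ be independent sums of $k$, $N-k$ and $N-k$ variables
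of the environment, each sum divided by $\sqrt N$. The energies of two paths with
overlap $k$ have the joint law of $(U+V,U+V')$. Put
$q_k=\P(U+V\in J,\ U+V'\in J)$. We claim that there are numbers $K_N\to|B|^2$ such
that
\begin{equation}\label{pair}
 q_k\le K_N\,M^{-2}\,e^{\theta k}\qquad\text{for all } 0\le k<N .
\end{equation}
In view of the value of $|J|$, it suffices to show that the density $f_k$ of
$(U+V,U+V')$ satisfies
\begin{equation}\label{dens}
 f_k(y,y')\le(1+o(1))\,g(E_N)^2\,e^{kE_N^2/N}\,e^{kN^{-2/3}}
\end{equation}
uniformly in $y,y'\in J$ and $0\le k<N$. Note that for $k>N^{3/4}$ the last factor
exceeds $e^{N^{1/12}}$, and so absorbs any power of $N$.

In the case of Theorem \ref{th2}, put $r=k/N$. Since $1/(1+r)\ge1-r$,
\[
 f_k(y,y')=\frac1{2\pi\sqrt{1-r^2}}
 \exp\Big(-\frac{(y+y')^2}{4(1+r)}-\frac{(y-y')^2}{4(1-r)}\Big)
 \le(1+o(1))\,\frac{g(E_N)^2\,e^{rE_N^2}}{\sqrt{1-r^2}} .
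\]
The factor $(1-r^2)^{-1/2}$ is $1+o(1)$ for $k\le N^{3/4}$, and at most $\sqrt N$
for every $k<N$. This gives (\ref{dens}).

In the case of Theorem \ref{th1}, let $h(z)=\sqrt N\,p_{N-k}(\sqrt N z)$ be the
density of $V$. Then
\[
 f_k(y,y')=\E\,[h(y-U)\,h(y'-U)] .
\]
Uniformly in $k\le N^{3/4}$, we have $\|h-g\|_\infty\to0$ by (\ref{llt}), and
$\E|U|\le N^{-1/8}$. As $g$ is bounded and Lipschitz, $f_k(y,y')=g(c)^2+o(1)$ for
these $k$. Now let $k>N^{3/4}$. Young's inequality gives $\|p_n\|_2\le\|p_1\|_2$
for $n\ge1$ and $\|p_n\|_\infty\le\|p_1\|_2^2$ for $n\ge2$. Bounding the density of
$U$ by its supremum and using the Cauchy--Schwarz inequality, we get
\[
 f_k(y,y')\le\sqrt N\,\|p_k\|_\infty\,\|h\|_2^2
 =N\,\|p_k\|_\infty\,\|p_{N-k}\|_2^2\le N\|p_1\|_2^4 .
\]
As $g(c)$ is a positive constant, (\ref{dens}) holds again.

\medskip

\noindent{\it Step 3. Proof of {\rm(i)}.}
Let $\G$ be the $\sigma$-field generated by the $\eta(n,x)$ with $n<N$. Put
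\[
 X_\w=\one_{\{\eta(\w)\in J\}},\qquad Y_\w=\E(X_\w\,|\,\G).
\]
For $\w\ne\w'$ we have $L<N$ and $\E X_\w X_{\w'}=q_L$. For all $\w,\w'$, equal or
not, we have $\E Y_\w Y_{\w'}=q_{L'}$, where $L'\le\min(L,N-1)$ is the number of
meetings at times $1,\dots,N-1$. To see this, replace the last term in the energy
of $\w'$ by a fresh independent copy. The two energies then share exactly $L'$
terms, and given $\G$ they fall in $J$ independently, with probabilities $Y_\w$ and
$Y_{\w'}$. Hence (\ref{pair}) gives
\begin{equation}\label{XY}
 \E X_\w X_{\w'}\le K_NM^{-2}e^{\theta L}\quad(\w\ne\w'),\qquad
 \E Y_\w Y_{\w'}\le K_NM^{-2}e^{\theta L}\quad(\text{all }\w,\w').
\end{equation}

Let $\Lambda=\sum_\w Y_\w$. Then $\E\Lambda\to|B|$ by (\ref{first}), while
$\E\Lambda^2\le K_N\langle e^{\theta L}\rangle\to|B|^2$ by (\ref{XY}) and
(\ref{overlap}). Thus $\Lambda\to|B|$ in mean square, and
\begin{equation}\label{mean}
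 \E\,e^{-\Lambda}\to e^{-|B|} .
\end{equation}

Next, group the paths by their endpoint:
\[
 Z_x=\sum_{\w:\,\w_N=x}X_\w,\qquad
 \lambda_x=\E(Z_x\,|\,\G)=\sum_{\w:\,\w_N=x}Y_\w .
\]
Then $\xi_N(B)=\sum_xZ_x$ and $\Lambda=\sum_x\lambda_x$. Given $\G$, the count
$Z_x$ is a function of $\eta(N,x)$ alone, so the $Z_x$ are conditionally
independent. For integers $z\ge0$ and reals $\lambda\ge0$,
\[
 0\le\one_{\{z=0\}}-(1-z)\le z(z-1),\qquad
 0\le e^{-\lambda}-(1-\lambda)\le\lambda^2 .
\]
Since $|\prod s_x-\prod t_x|\le\sum|s_x-t_x|$ for $s_x,t_x\in[0,1]$, we obtain
\begin{align}
 \big|\P(\xi_N(B)=0\,|\,\G)-e^{-\Lambda}\big|
 &\le\sum_x\big|\P(Z_x=0\,|\,\G)-e^{-\lambda_x}\big|\nonumber\\
 &\le\sum_x\Big(\E\big(Z_x(Z_x-1)\,|\,\G\big)+\lambda_x^2\Big).\label{void}
\end{align}
Here $\sum_xZ_x(Z_x-1)$ is the sum of $X_\w X_{\w'}$ over the ordered pairs of
distinct paths with $\w_N=\w'_N$. Likewise $\sum_x\lambda_x^2$ is the sum of
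$Y_\w Y_{\w'}$ over all ordered pairs with $\w_N=\w'_N$. Taking expectations and
using (\ref{XY}) and (\ref{overlap}), we find
\[
 \big|\P(\xi_N(B)=0)-\E\,e^{-\Lambda}\big|
 \le2K_N\big\langle e^{\theta L}\one_{\{\w_N=\w'_N\}}\big\rangle
 \le2K_N\big(\langle e^{\theta L}-1\rangle+u_N\big)\to0 .
\]
By (\ref{mean}), $\P(\xi_N(B)=0)\to e^{-|B|}$. Together with (\ref{first}) and
Theorem \ref{kal}, this proves (i).

\medskip

\noindent{\it Step 4. Proof of {\rm(ii)}.}
Take $B=[0,b]$. By (\ref{XY}) and the inequality $\theta N\ge N^{1/3}$, the
probability that $S_N$ contains a pair as in (ii) is at most
\[
 K_N\big\langle e^{\theta L}\one_{\{L>\epsilon N\}}\big\rangle
 \le K_N\,e^{-\epsilon N^{1/3}}\langle e^{2\theta L}\rangle .
\]
This is summable in $N$ by (\ref{overlap}), and the Borel--Cantelli lemma gives
(ii). \hfill$\square$

\section{Appendix}

\noindent{\it Proof of {\rm(\ref{llt})}.}
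We recall the classical argument, see \cite[Section XV.5]{Fe}. For $n\ge2$ the
function $\phi^n$ is integrable. By Fourier inversion, the supremum in (\ref{llt})
is at most
\[
 \frac1{2\pi}\int_{\R}\big|\phi(t/\sqrt n)^n-e^{-t^2/2}\big|\,dt .
\]
Since $\phi(s)=1-s^2/2+o(s^2)$, the integrand tends to $0$ pointwise, and there is
$\rho>0$ with $|\phi(s)|\le e^{-s^2/4}$ for $|s|\le\rho$. The integral over
$|t|\le\rho\sqrt n$ therefore tends to $0$ by dominated convergence. Since
$\eta(n,x)$ has a density, $\kappa=\sup_{|s|\ge\rho}|\phi(s)|<1$. The remaining
integral is at most
\[
 \sqrt n\,\kappa^{n-2}\|\phi\|_2^2+\int_{|t|>\rho\sqrt n}e^{-t^2/2}\,dt ,
\]
which also tends to $0$. \hfill$\square$

\end{document}
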